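\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}
\title{Periodic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closing lemma for real birational maps which act by translations on a family of abelian varieties. The real periodic points of such a map are dense exactly when a count of moduli allows it, and this happens exactly when its complex periodic points are Zariski dense.

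The main application is to the pentagram map, which sends a plane $n$-gon to the polygon cut out by its shortest diagonals. For every $n\geq 5$, every real $n$-gon, and in particular every convex one, is a limit of real $n$-gons which are projectively equivalent to one of their iterates. For $n\geq 7$ the rotation vector of the invariant tori is generically a submersion, and every nonempty open set of polygons contains points of every sufficiently large period for the fourth iterate. We also show that periodic weights are dense for every cluster modular transformation of every Goncharov--Kenyon dimer system.
\end{abstract}

\maketitle

\section{Introduction}

The shortest diagonals of a generic $n$-gon in the projective plane, $n\geq 5$, are the sides of a new $n$-gon. The resulting birational automorphism $T$ of the space $\cC_n$ of labelled $n$-gons modulo projective equivalence is the \emph{pentagram map} of Schwartz~\cite{Sch1}. A polygon is \emph{periodic} if it is projectively equivalent to one of its later iterates. All generic pentagons and hexagons are periodic. For larger $n$, the map is recurrent on convex polygons~\cite{Sch2} and completely integrable~\cite{OST,Sol}, so that an iterate of $T$ rotates each member of a family of invariant tori. Integrability does not say how the rotation vector changes from one torus to the next. It therefore leaves open whether periodic polygons are dense. In this paper we show that they are, for every $n$.

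Earlier work bears on this question from two sides. Some periodic polygons come from classical geometry: Poncelet polygons are periodic, and Izosimov~\cite{Iz} characterizes the convex ones by their behavior under $T$. On the other side, periodic tori correspond to torsion values of a section of an abelian scheme. For elliptic surfaces this is the subject of Duistermaat's book~\cite{Du}. In higher dimension and over $\CC$, torsion values were studied through the Betti map by Andr\'e, Corvaja, and Zannier~\cite{ACZ}. Gao~\cite{Gao} computed the generic rank of this map using the mixed Ax--Schanuel theorem, and Gao and Habegger~\cite{GH} showed that this rank decides Zariski density. Over $\RR$, Lawrence~\cite{La} proved density for one section over the family of all hyperelliptic curves, and a different proof appears in~\cite{ACZ}.

Our general result, Theorem~\ref{thm:main}, concerns \emph{real integrable maps}. These are real birational maps which preserve a fibration over a base $B$ and act on the fibers through a section $\sigma$ of an abelian scheme. Precise definitions are in Section~\ref{sec:maps}. If $\sigma$ generates an abelian scheme of relative dimension $g$, then asking $\sigma(b)$ to be torsion imposes $g$ conditions on $b$. One needs at least $g$ moduli to meet them, and the same is true in every quotient of the abelian scheme. When all of these inequalities hold we call $\sigma$ \emph{fully varying}. The theorem says that this condition is necessary and sufficient for real periodic points to be dense in every component of the real phase space.

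The complex form of this criterion is due to Gao and to Gao and Habegger. The real form is not a formal consequence of it. The Betti map is only real analytic, and the locus where it drops rank could a priori contain a whole component of $B(\RR)$. We rule this out by complexifying the real rotation vector and moving it by monodromy. The idea of using Andr\'e's theorem~\cite{An} to replace Betti coordinates by free complex parameters is taken from~\cite{ACZ}.

For closed polygons the count of moduli is tight. When $n$ is odd, the tori and the base both have dimension $n-4$, so the loss of a single modulus would destroy density. We carry out the count in Theorem~\ref{thm:pentagram}, using torsion classes carried by the spectral curves. In Theorem~\ref{thm:dimer} we treat all of the cluster integrable systems of Goncharov and Kenyon~\cite{GK} by a degeneration. Our results are generic and qualitative. We do not show that the rotation vector is a submersion at every convex polygon, and we give no explicit bound for the periods.

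Section~\ref{sec:maps} introduces real integrable maps and records the facts about Betti maps that we use. Section~\ref{sec:density} contains the closing lemma and its proof. Section~\ref{sec:applications} applies it to polygons and to dimers.

\section{Integrable maps and Betti coordinates}
\label{sec:maps}

Varieties are quasiprojective. Topological terms refer to the Euclidean topology unless the Zariski topology is named.

\begin{definition}
\label{def:integrable}
A \emph{real integrable map} consists of the following data, all defined over $\RR$:
\begin{itemize}
\item a smooth surjective morphism $\pi:M\to B$ of smooth geometrically irreducible varieties,
\item a birational automorphism $f$ of $M$, and
\item an abelian scheme $\cJ\to B$ with a section $\sigma$.
\end{itemize}
We require that $M_\CC$ be an open subset of a $\cJ_\CC$-torsor over $B_\CC$, on which $f$ is translation by $\sigma$. A point of $M(\CC)$ is \emph{periodic} if its orbit under this translation is finite and contained in $M$.
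\end{definition}

The real points of a proper subvariety of a smooth geometrically irreducible variety are nowhere dense in the real locus. We may therefore shrink $M$ and $B$ without affecting any density statement below.

\begin{lem}
\label{lem:torsion}
Let $b\in B(\CC)$. The fiber $M_b$ contains a periodic point if and only if $\sigma(b)$ is torsion. In that case the periodic points form a dense Zariski open subset of $M_b$, and their exact period is the order of $\sigma(b)$. If moreover $b$ is real, the real periodic points are dense in $M_b(\RR)$.
\end{lem}
\begin{proof}
The orbits are cosets of $\ZZ\sigma(b)$. If $\sigma(b)$ has order $N$, the set of periodic points is $\bigcap_{j=0}^{N-1}(M_b-j\sigma(b))$. This is a finite intersection of nonempty Zariski open subsets of a smooth irreducible variety.
\end{proof}

Only the part of $\cJ$ generated by $\sigma$ matters for the dynamics. We say that a section \emph{generates} an abelian scheme if its multiples are Zariski dense in it.

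\begin{convention}
\label{conv:A}
Given a real integrable map, let $\cA\subseteq\cJ$ be the abelian subscheme whose generic fiber is the identity component of the Zariski closure of $\ZZ\sigma$. Write $g$ for its relative dimension. Fix $m_0\geq 1$ with $m_0\sigma\in\cA(B)$, and put $m=2m_0$ and $\tau=m\sigma$.
\end{convention}

The scheme $\cA$ is defined over $\RR$ and is generated by $\tau$. For real $b$ the component group of $\cA_b(\RR)$ is killed by $2$, so $\tau(b)$ lies in the identity component $\cA_b(\RR)^0$.

\begin{definition}
Locally on $B(\RR)$, identify the groups $\cA_b(\RR)^0$ continuously with $(\RR/\ZZ)^g$. Then $\tau$ becomes a real analytic map to $(\RR/\ZZ)^g$, which we call the \emph{rotation vector}.
\end{definition}

Fix $b_0\in B(\CC)$, let $\widetilde B$ be the universal cover of $B(\CC)$ based at $b_0$, and put $V=H_1(\cA_{b_0}(\CC),\ZZ)$. For $b\in\widetilde B$, parallel transport and integration give a surjection
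\[ p_b:V_\CC\to\Lie\cA_b \]
which depends holomorphically on $b$ and is bijective on $V_\RR$. Write $F_b$ for its kernel. Choose a holomorphic logarithm $\ell(b)\in\Lie\cA_b$ of $\tau(b)$, and set
\[ R_b=\{v\in V_\CC : p_b v=\ell(b)\}. \]
This is a coset of $F_b$.

\begin{definition}
The \emph{Betti map} $\beta:\widetilde B\to V_\RR$ sends $b$ to the unique real point of $R_b$. For $v\in R_b$, the holomorphic section $b'\mapsto\ell(b')-p_{b'}v$ of $\Lie\cA$ vanishes at $b$. We write $\rho(b,v)$ for the complex rank of its derivative at $b$.
\end{definition}

\begin{lem}
\label{lem:rank}
Let $E\subseteq V_\CC$ be a real subspace on which $p_b$ is injective. Let $s$ be a smooth map from a neighborhood of $b$ to $E$ with $s(b')\in R_{b'}$ for all $b'$. Then $ds_b$ has real rank $2\rho(b,s(b))$.
\end{lem}
\begin{proof}
We have $\ell(b')-p_{b'}s(b)=p_{b'}(s(b')-s(b))$. The derivative of the right side at $b$ is $p_b\circ ds_b$.
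\end{proof}

The fundamental group of $B(\CC)$ acts on $V_\CC$ by affine maps. Indeed, for a deck transformation $\gamma$ there are $\gamma_*\in\operatorname{GL}(V)$ and $c_\gamma\in V$ with $p_{\gamma b}\gamma_*=p_b$ and $\ell(\gamma b)-\ell(b)=p_{\gamma b}c_\gamma$. The map $h_\gamma(v)=\gamma_*v+c_\gamma$ satisfies $\ell(\gamma b)-p_{\gamma b}h_\gamma v=\ell(b)-p_bv$. Hence
\begin{equation}
\label{eq:equivariance}
h_\gamma R_b=R_{\gamma b}\qquad\text{and}\qquad \rho(\gamma b,h_\gamma v)=\rho(b,v).
\end{equation}
Let $G\subseteq\operatorname{Aff}(V_\CC)$ be the Zariski closure of the group of all $h_\gamma$.

\begin{definition}
\label{def:varying}
The section $\sigma$ is \emph{fully varying} if the following holds for every quotient $\cA'$ of $\cA_\CC$ defined over a finite cover of $B_\CC$. If $\tau'$ is the image of $\tau$, then the pairs $(\cA'_b,\tau'(b))$ have at least $\dim\cA'_b$ moduli. That is, after a choice of polarization and level structure, the image of $\tau'$ in the universal abelian variety has dimension at least $\dim\cA'_b$.
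\end{definition}

For this it is enough that the abelian varieties $\cA'_b$ alone have at least $\dim\cA'_b$ moduli. We use three theorems about a section $\tau$ which generates a complex abelian scheme $\cA$ of relative dimension $g$.

\begin{thm}[Andr\'e~\cite{An}; see also~\cite{ACZ}]
\label{thm:andre}
If $\cA$ has no nonzero isotrivial abelian subscheme, then $G$ contains all translations of $V_\CC$.
\end{thm}

\begin{thm}[Gao~{\cite[Theorem 1.1]{Gao}}]
\label{thm:gao}
The Betti map has generic real rank $2g$ if and only if the condition of Definition~\ref{def:varying} holds.
\end{thm}

\begin{thm}[Gao and Habegger~\cite{GH}]
\label{thm:GH}
If the points $b$ with $\tau(b)$ torsion are Zariski dense in $B$, then the Betti map has generic real rank $2g$.
\end{thm}

Theorem~\ref{thm:GH} is needed only for the necessity of our criterion. It plays no part in Section~\ref{sec:applications}.

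To allow for isotrivial factors, let $\cA_0$ be the largest isotrivial abelian subscheme of $\cA_\CC$. Write $V_\CC=V_0\oplus V_1$, where $V_0$ is the complex homology of $\cA_0$ and $V_1$ is its orthogonal complement for a polarization. This decomposition is preserved by the linear monodromy and is compatible with each $F_b$. The subspace $F_b\cap V_0$ does not depend on $b$.

\begin{lem}
\label{lem:translations}
The group $G$ contains the translations by $V_1$.
\end{lem}
\begin{proof}
Let $L$ be the group of linear parts of the identity component $G^0$, and let $N\subseteq V_\CC$ be the space of translations in $G^0$. By Deligne's semisimplicity theorem and the theorem of the fixed part~\cite[\S4]{De}, $V_\CC$ is a semisimple $L$-module whose invariants are $V_0$.

By Theorem~\ref{thm:andre} for $\cA/\cA_0$, every translation of $V_\CC/V_0$ lifts to $G^0$. The linear part of such a lift is trivial on both $V_0$ and $V_1$. Thus $N+V_0=V_\CC$. Since $N$ is stable under $L$, it contains
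\[ \sum_{\lambda\in L}(\lambda-1)N=\sum_{\lambda\in L}(\lambda-1)V_\CC=V_1. \qedhere\]
\end{proof}

\section{Density of periodic points}
\label{sec:density}

We keep the notation of Convention~\ref{conv:A}.

\begin{thm}
\label{thm:main}
For a real integrable map with $M(\RR)\neq\varnothing$, the following are equivalent.
\begin{enumerate}[(a)]
\item The periodic points are Zariski dense in $M(\CC)$.
\item The section $\sigma$ is fully varying.
\item The rotation vector is a submersion outside a nowhere dense analytic subset of $B(\RR)$.
\item The real periodic points are dense in $M(\RR)$.
\end{enumerate}
If these hold and $g\geq1$, then every nonempty open subset of $M(\RR)$ contains points of exact period $N$ for $f^m$, for all sufficiently large $N$.
\end{thm}

\begin{proof}
The main step is to show that the generic rank of the Betti map is twice the generic rank of the rotation vector near any given real point. In Claim~\ref{claim:omega} we extend the rotation vector holomorphically. In Claim~\ref{claim:monodromy} we transport a bound on its rank by the group $G$. Claim~\ref{claim:equal} then gives the comparison.

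Take the base point $b_0$ to be an arbitrary point of $B(\RR)$. Let $V^+\subseteq V$ be the sublattice fixed by complex conjugation on $\cA_{b_0}(\CC)$. Since $\tau(b_0)\in\cA_{b_0}(\RR)^0$, we may choose the logarithm $\ell$ with $\ell(b_0)$ real.

\begin{claim}
\label{claim:omega}
For $b$ in a small ball $\Delta$ about $b_0$, the set $R_b\cap V_\CC^+$ is a single point $\omega(b)$, which depends holomorphically on $b$. On the real points of $\Delta$, the map $\omega$ agrees with $\beta$ and lifts the rotation vector.
\end{claim}
\begin{claimproof}
For real $b$ near $b_0$, the map $p_b$ identifies $V^+_\RR$ with the Lie algebra of $\cA_b(\RR)$, and $V^+_\RR/V^+$ with $\cA_b(\RR)^0$. So $p_{b_0}$ is bijective on $V^+_\CC$. The same is true of $p_b$ for nearby complex $b$, and this gives $\omega$. The sections $\ell(b)$ and $\overline{\ell(\bar b)}$ are logarithms of $\tau$ which agree at $b_0$, so they agree near $b_0$. Hence, for real $b$, the vector $\ell(b)$ is real and $\omega(b)\in V_\RR^+$.
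\end{claimproof}

Let $r$ be the maximal complex rank of $d\omega$ on $\Delta$. A holomorphic function on $\Delta$ which vanishes on a nonempty open set of real points is zero. So near $b_0$ the rotation vector has rank $r$ outside a nowhere dense analytic set. By Lemma~\ref{lem:rank},
\begin{equation}
\label{eq:bound}
\rho(b,\omega(b))\leq r\qquad\text{for all } b\in\Delta.
\end{equation}

\begin{claim}
\label{claim:monodromy}
Let $b\in\widetilde B$ and $h\in G$. If $h(V^+_\CC)$ meets $R_b$ in a single point $v$, then $\rho(b,v)\leq r$.
\end{claim}
\begin{claimproof}
Let $Z$ be the set of pairs $(b,h)\in\widetilde B\times\operatorname{Aff}(V_\CC)$ for which this implication is true. Work in local coordinates on $\widetilde B$ and a local frame of $\Lie\cA$. Let $D(b,h)$ be the determinant on $V_\CC^+$ of $p_b$ composed with the linear part of $h$. The intersection is a single point $v$ exactly when $D\neq0$. By Cramer's rule, $Dv$ extends to a function which is holomorphic in $b$ and polynomial in $h$.

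The matrix whose rank is $\rho(b,v)$ is affine in $v$. Multiplying its minors of size $r+1$ by $D^{r+2}$, we obtain local equations for $Z$ which are holomorphic in $b$ and polynomial in $h$.

By \eqref{eq:bound}, $Z$ contains $\Delta\times\{1\}$. By analytic continuation it contains $\widetilde B\times\{1\}$. By \eqref{eq:equivariance} it then contains $\widetilde B\times\{h_\gamma\}$ for every $\gamma$. Since its equations are polynomial in $h$, it contains $\widetilde B\times G$.
\end{claimproof}

\begin{claim}
\label{claim:equal}
The generic real rank of $\beta$ is $2r$.
\end{claim}
\begin{claimproof}
Let $b\in\Delta$. Both $\beta(b)$ and $\omega(b)$ lie in $R_b$, so
\[ \beta(b)=\omega(b)+u_0+u_1\qquad\text{with } u_i\in F_b\cap V_i. \]
Since $F_b\cap V_0$ is constant, we have $p_{b'}u_0=0$ for all $b'$. Therefore $\rho(b,\beta(b))=\rho(b,\omega(b)+u_1)$. Translation by $u_1$ belongs to $G$ by Lemma~\ref{lem:translations}, and $u_1+V_\CC^+$ meets $R_b$ exactly in $\omega(b)+u_1$. Claim~\ref{claim:monodromy} now gives $\rho(b,\beta(b))\leq r$.

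Equality holds at the real points where $d\omega$ has rank $r$, since $\beta=\omega$ there. By Lemma~\ref{lem:rank}, the maximal rank of $d\beta$ on $\Delta$ is $2r$. As $\beta$ is real analytic and $\widetilde B$ is connected, this is its generic rank.
\end{claimproof}

The point $b_0\in B(\RR)$ was arbitrary. So Claim~\ref{claim:equal} and Theorem~\ref{thm:gao} show that (b) and (c) are equivalent.

Assume (c), and let $U\subseteq M(\RR)$ be open and nonempty. Since $\pi$ is smooth, $\pi(U)$ is open in $B(\RR)$. By (c), the values of the rotation vector on a suitable open subset of $\pi(U)$ fill a nonempty open subset of $(\RR/\ZZ)^g$. Such a set contains a torsion point. If $g\geq1$, it contains points of exact order $N$ for all large $N$, because the reduced fractions with denominator $N$ become dense in $\RR/\ZZ$. Lemma~\ref{lem:torsion} gives (d) and the last assertion of the theorem.

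The set $M(\RR)$ is Zariski dense in $M$, so (d) implies (a). Finally, (a) implies by Lemma~\ref{lem:torsion} that $\tau$ is torsion on a Zariski dense subset of $B$. Theorems~\ref{thm:GH} and~\ref{thm:gao} then give (b).
\end{proof}

\section{Applications}
\label{sec:applications}

We verify condition (b) of Theorem~\ref{thm:main} in two settings.

\subsection{Closed polygons}

Let $n\geq5$ and $q=\lfloor n/2\rfloor$. Let $\overline B$ be the affine space of polynomials
\[ P(z,k)=z^nk^3-z^{n-q}J(z)k^2+I(z)k-1,\qquad \deg I,\ \deg J\leq q, \]
which vanish to order three at $(1,1)$. For such a polynomial $P(1,k)=(k-1)^3$.

Let $W$ be the vector space of differences of elements of $\overline B$. It consists of the polynomials $kA_1(z)+k^2z^{n-q}A_2(z)$ with $\deg A_i\leq q$ for which
\[ (z-1)^2\mid A_2\qquad\text{and}\qquad (z-1)^3\mid A_1+z^{n-q}A_2. \]
Thus $\dim\overline B=2q-3$. Put $y=z^{n-q}k$. If $q\geq3$, then $W$ contains
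\begin{equation}
\label{eq:W}
k(z-1)^3,\qquad k(z-1)^3y,\qquad k(z-1)^2(y-1).
\end{equation}
If $q\geq4$, it also contains $k(z-1)^3z$.

For general $P\in\overline B$, let $C_P$ be the smooth projective model of the curve $P=0$. The function $z$ has degree three on $C_P$. The Newton polygon of $P$ is the parallelogram with vertices $(0,0)$, $(n,2)$, $(n,3)$, $(0,1)$. Reading off its sides, we find
\begin{equation}
\label{eq:div}
\dv z=O+E_0-O'-E_\infty,\qquad \dv(z^nk^2)=n(O-O').
\end{equation}
Here $O$ and $O'$ are the points over $z=0$ and $z=\infty$ at which $k$ is finite and nonzero. The divisors $E_0$ and $E_\infty$ are effective of degree two, and their supports avoid $O$ and $O'$.

\begin{thm}[Soloviev~{\cite[Theorems A, B, and C]{Sol}}]
\label{thm:soloviev}
The spectral polynomial of a closed polygon defines a dominant $T$-invariant rational map $\cC_n\dashrightarrow\overline B$. Over a dense Zariski open subset $B\subseteq\overline B$, the curves $C_P$ have genus $n-4$ for odd $n$ and $n-5$ for even $n$. The spectral transform identifies $\cC_n$ birationally with a torsor under their Jacobian scheme $\cJ\to B$, and $T^2$ becomes translation by
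\[ \sigma=[E_\infty-2O]. \]
\end{thm}

We label the vertices of the image polygon as in~\cite{Sol}. Another labelling changes $T$ by a cyclic shift, which does not affect periodicity.

The polynomial $P$ comes from the characteristic polynomial of a $3\times 3$ matrix defined over $\QQ$, by rescaling $k$ so that the triple eigenvalue at $z=1$ is $1$. That eigenvalue is a third of the trace, so the map to $\overline B$ is defined over $\QQ$. The point $O$ and the divisor $E_\infty$ are also defined over $\QQ(\overline B)$. After shrinking $\cC_n$ and $B$, the map $T^2$ is therefore a real integrable map.

We need one more known result, which goes back to Severi.

\begin{thm}[Ciliberto and van der Geer~\cite{CG}]
\label{thm:CG}
Let $Y$ be a smooth complex projective surface with $H^1(Y,\mathcal O_Y)=0$. Consider a base point free linear system of curves of positive genus which maps $Y$ birationally onto its image. The Jacobian of a very general member has endomorphism ring $\ZZ$.
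\end{thm}

\begin{thm}
\label{thm:pentagram}
For every $n\geq5$, the periodic points of the pentagram map are dense in $\cC_n(\RR)$, and in particular in the open set of convex $n$-gons.

For $n\geq7$, the section $\sigma$ generates $\cJ$, and the rotation vector is a submersion on a dense open subset of $B(\RR)$. Every nonempty open subset of $\cC_n(\RR)$ then contains points of exact period $N$ for $T^4$, for all sufficiently large $N$.
\end{thm}

\begin{proof}
For $n=5$ and $n=6$ the map $T$ has finite order~\cite{Sch1}. Assume that $n\geq7$. Then $q\geq3$ and the genus of $C_P$ is at least three.

\begin{claim}
\label{claim:simple}
The geometric generic fiber of $\cJ$ is simple.
\end{claim}
\begin{claimproof}
The linear system spanned by $\overline B$ contains the polynomials \eqref{eq:W}. Their ratios include $y$ and $(y-1)/(z-1)$, which generate $\CC(z,k)$. So the system defines a birational map onto its image. Resolve its base points on a smooth projective rational surface. The general member of the moving part is $C_P$, and Theorem~\ref{thm:CG} applies.
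\end{claimproof}

\begin{claim}
\label{claim:moduli}
The Jacobians of the curves $C_P$ have at least $n-4$ moduli.
\end{claim}
\begin{claimproof}
By Torelli's theorem it is enough to count the moduli of the curves. Fix a curve $C$, and consider the $P\in B$ with $C_P\cong C$.

The divisors of $z$ and $k$ on $C$ determine these functions up to two scalars. They therefore determine the curve $P=0$ up to translation in $(\CC^\times)^2$. Only finitely many translates are singular at $(1,1)$. By \eqref{eq:div}, it is thus enough to bound the family of possible quadruples $(O,O',E_0,E_\infty)$.

The difference map $C\times C\to\operatorname{Jac}(C)$ has finite fibers away from the diagonal. By \eqref{eq:div}, the class $[O-O']$ is killed by $n$. So there are finitely many choices for $(O,O')$.

Suppose that $n$ is odd. From \eqref{eq:div} we get $2\dv k=n(E_\infty-E_0)$. Hence $E_0=2Q$ and $E_\infty=2Q'$ for distinct points $Q$ and $Q'$, and $\dv k=n(Q'-Q)$. There are again finitely many choices for $(Q,Q')$. The curves therefore have $\dim B=n-4$ moduli.

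Suppose that $n$ is even. By Clifford's theorem and Riemann--Roch, the pencil of fibers of $z$ is a complete linear system. Together with $O$ and $O'$, it determines $E_0$ and $E_\infty$. On a curve of genus at least three, the pencils of degree three form a family of dimension at most one. This follows from Riemann--Roch in genus three and from Martens' theorem in higher genus~\cite[Chapter IV]{ACGH}. The curves therefore have at least $\dim B-1=n-4$ moduli.
\end{claimproof}

These two claims already show that $\sigma$ is fully varying. To obtain the assertions about rotation vectors and periods, we must also show that $\sigma$ is not torsion. We first locate the reducible spectral curves.

\begin{claim}
\label{claim:irreducible}
Outside a countable union of affine subspaces of $\overline B$ of codimension at least two, $P$ is irreducible in $\CC[z^{\pm1},k^{\pm1}]$.
\end{claim}
\begin{claimproof}
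As a cubic in $k$, the polynomial $P$ has leading and constant coefficients which are units of $\CC[z^{\pm1}]$. If it is reducible, it therefore has a root $k=cz^{-j}$ with $c\in\CC^\times$ and $j\in\ZZ$. Setting $z=1$ gives $c=1$.

For fixed $j$, the condition $P(z,z^{-j})=0$ defines an affine subspace of $\overline B$. If this subspace is nonempty, its codimension is the rank of the restriction of $W$ to the curve $k=z^{-j}$. For $j\neq n-q$, the first two polynomials in \eqref{eq:W} have independent restrictions. For $q\geq4$ and any $j$, so do $k(z-1)^3$ and $k(z-1)^3z$. The remaining case is $n=7$ and $j=4$. There
\[ P(z,z^{-4})=z^{-5}+z^{-4}(I(z)-J(z))-1, \]
which is never zero.
\end{claimproof}

\begin{claim}
\label{claim:nontorsion}
The section $\sigma$ is not torsion.
\end{claim}
\begin{claimproof}
Put
\[ U=\{(z,k)\in(\CC^\times)^2: z\neq1\},\qquad \cY=\{(P,x)\in\overline B\times U: P(x)=0\}. \]
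The element $k(z-1)^3$ of $W$ is a unit on $U$. Solving the equation $P(x)=0$ for its coefficient gives $\cY\cong U\times\mathbb A^{2q-4}$. So the units on $\cY$ are the functions $cz^ak^{a'}(z-1)^e$.

Suppose that $d\sigma=0$ for some $d\geq1$. Then there is $u\in\CC(\cY)$ whose divisor on the generic curve $C_P$ is $d(E_\infty-2O)$. No component of the divisor of $u$ on $\cY$ dominates $\overline B$. All fibers of $\cY\to\overline B$ have dimension one, so each such component dominates a prime divisor of $\overline B$.

By Claim~\ref{claim:irreducible}, the very general fiber over a prime divisor of $\overline B$ is reduced and irreducible. So the pullback of that divisor is a prime divisor of $\cY$. Every divisor on $\overline B$ is principal. After dividing $u$ by an element of $\CC(\overline B)$, we may therefore assume that $u$ is a unit on $\cY$, say $u=cz^ak^{a'}(z-1)^e$.

At the points of $C_P$ over $(1,1)$, the function $u$ has neither a zero nor a pole, so $e=0$. Its orders at $O$ and $O'$ are then $a$ and $-a$. But these orders are $-2d$ and $0$, a contradiction.
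\end{claimproof}

By Claims~\ref{claim:simple} and~\ref{claim:nontorsion}, the section $\sigma$ generates $\cJ$. In Convention~\ref{conv:A} we thus have $\cA=\cJ$, and we may take $m=2$. Every nonzero quotient of $\cJ$ over a finite cover is isogenous to $\cJ$. It has dimension at most $n-4$ and, by Claim~\ref{claim:moduli}, at least $n-4$ moduli. So $\sigma$ is fully varying, and we conclude by applying Theorem~\ref{thm:main} to $f=T^2$.
\end{proof}

\begin{remark}
The periodicity of hexagons is visible in this argument. For $n=6$, the polynomials divisible by $z^3k-1$ form a hyperplane in $\overline B$, so Claim~\ref{claim:irreducible} fails. The function $(z^3k-1)/(z-1)$ has divisor $E_\infty-2O'$, and $\sigma=2[O'-O]$ is torsion.
\end{remark}

\subsection{Cluster integrable systems}

Let $\Pi$ be a convex lattice polygon with $p$ interior lattice points. Let $\Gamma$ be a minimal bipartite graph on the torus with Newton polygon $\Pi$. The phase space of the system of Goncharov and Kenyon~\cite{GK} is the algebraic torus $\mathcal X$ of edge weights on $\Gamma$ modulo gauge transformations. A sequence of elementary moves and isotopies which returns $\Gamma$ to itself induces a birational automorphism of $\mathcal X$, called a \emph{cluster modular transformation}. Domino shuffling on a periodically weighted square lattice is an example.

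The spectral curve of a weight is a curve in $(\CC^\times)^2$ with Newton polygon $\Pi$. Its points on the toric boundary are labelled by the zig-zag paths of $\Gamma$. Let $\overline B$ now denote the variety of curves with Newton polygon $\Pi$ which are transverse to the boundary, together with such a labelling. Let $B\subseteq\overline B$ be the locus of smooth curves, which have genus $p$. These varieties are defined over $\QQ$.

The spectral transform identifies $\mathcal X$ birationally with a torsor under the Jacobian scheme $\cJ\to B$. Every cluster modular transformation has an iterate which is translation by a divisor class supported on the labelled points~\cite{GK,Fo,GI}. That iterate is thus a real integrable map.

\begin{thm}
\label{thm:dimer}
The periodic points of every cluster modular transformation are dense in $\mathcal X(\RR)$, and in particular in the set of positive weights.
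\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that every isogeny factor of $\cJ$ of dimension $h$, defined over a finite cover of $B_\CC$, has at least $h$ moduli.

The family $\overline B$ contains an irreducible rational curve $P_0(z,w)=0$ whose singularities are $p$ nodes $x_1,\dots,x_p$; see~\cite{KO,Ty}. For $P$ near $P_0$, let $t_i(P)$ be the critical value of $P$ at its critical point near $x_i$. Then $t_i$ is a smoothing parameter for the node $x_i$, and $dt_i(Q)=Q(x_i)$ at $P_0$.

Let $Q$ be a Laurent polynomial supported in the interior of $\Pi$. The form $Q\,dz/(zw\,\partial_wP_0)$ is a section of the dualizing sheaf of the nodal curve. On the normalization it has at most simple poles, all lying over the nodes, and its residues over $x_i$ are nonzero multiples of $Q(x_i)$. There are no nonzero regular forms on $\mathbb P^1$. Hence $Q\mapsto(Q(x_1),\dots,Q(x_p))$ is injective, and so bijective. It follows that $t_1,\dots,t_p$ are part of a coordinate system on $\overline B$.

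Let $\delta_1,\dots,\delta_p$ be the vanishing cycles on a nearby smooth curve $C$. They form a basis of a Lagrangian subspace of $H_1(C,\QQ)$. Our isogeny factor corresponds to a symplectic subspace $H'\subseteq H_1(C,\QQ)$ of dimension $2h$. This subspace is preserved by a power of each Picard--Lefschetz transvection, so $\langle x,\delta_i\rangle\delta_i\in H'$ for all $x\in H'$. Each $\delta_i$ therefore lies in $H'$ or in $H'^\perp$. Isotropic subspaces of these two spaces have dimensions at most $h$ and $p-h$. Thus exactly $h$ of the $\delta_i$ lie in $H'$, say $\delta_1,\dots,\delta_h$.

Extend the $\delta_i$ to a rational symplectic basis adapted to $H'\oplus H'^\perp$. The normalized period matrix is then block diagonal, and its first block is a period matrix of the factor up to isogeny. The $i$th diagonal entry is $(2\pi\sqrt{-1})^{-1}\log t_i$ plus a function holomorphic near $P_0$. The first $h$ diagonal entries are therefore independent functions, and the factor has at least $h$ moduli.
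\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme}, with an appendix by Z.~Gao, Invent. Math. 222 (2020), 161--202.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{CG} C.~Ciliberto and G.~van der Geer, \emph{On the Jacobian of a hyperplane section of a surface}, in Classification of irregular varieties (Trento, 1990), Lecture Notes in Math. 1515, Springer, 1992, 33--40.

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Du} J.~J.~Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic surfaces}, Springer, 2010.

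\bibitem{Fo} V.~V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem{Gao} Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. 156 (2020), 2469--2509; corrigendum, Compos. Math. 157 (2021).

\bibitem{GH} Z.~Gao and P.~Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem{GI} T.~George and G.~Inchiostro, \emph{The cluster modular group of the dimer model}, Ann. Inst. Henri Poincar\'e D 11 (2024).

\bibitem{GK} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 747--813.

\bibitem{Iz} A.~Izosimov, \emph{The pentagram map, Poncelet polygons, and commuting difference operators}, Compos. Math. 158 (2022), 1084--1124.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.

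\bibitem{La} B.~Lawrence, \emph{A density result for real hyperelliptic curves}, C. R. Math. Acad. Sci. Paris 354 (2016), 1219--1224.

\bibitem{OST} V.~Ovsienko, R.~E.~Schwartz, and S.~Tabachnikov, \emph{Liouville--Arnold integrability of the pentagram map on closed polygons}, Duke Math. J. 162 (2013), 2149--2196.

\bibitem{Sch1} R.~E.~Schwartz, \emph{The pentagram map}, Experiment. Math. 1 (1992), 71--81.

\bibitem{Sch2} R.~E.~Schwartz, \emph{The pentagram map is recurrent}, Experiment. Math. 10 (2001), 519--528.

\bibitem{Sol} F.~Soloviev, \emph{Integrability of the pentagram map}, Duke Math. J. 162 (2013), 2815--2853.

\bibitem{Ty} I.~Tyomkin, \emph{On Severi varieties on Hirzebruch surfaces}, Int. Math. Res. Not. IMRN (2007), no.~23.

\end{thebibliography}
\end{document}
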